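\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Stab}{{\rm Stab}^{\rm o}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\End}{{\rm End}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\OO}{{\rm O}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\La}{\Lambda_{\rm alg}}
\newcommand{\kb}{{\mathcal B}}
\newcommand{\kc}{{\mathcal C}}
\newcommand{\kd}{{\mathcal D}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kp}{{\mathcal P}}
\newcommand{\kx}{{\mathcal X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
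\newcommand{\Ad}{\mathbb{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gm}{\mathfrak{m}}

\begin{document}

\title[On fusion symmetries of K3 surfaces]{On fusion symmetries of K3 surfaces, Niemeier lattices and supersingular reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Groups of symplectic autoequivalences of a K3 surface that fix a stability condition are governed by the Conway group. We consider, more generally, fusion categories of possibly non-invertible Fourier--Mukai functors. We prove that the K3 surfaces with stability condition admitting a non-trivial symmetry of this kind lie on finitely many proper arithmetic subspaces of the $80$-dimensional moduli space. We also show that the fusion ring acts on a Niemeier lattice and that, unless this is the Leech lattice, it acts on the $24$ simple roots by non-negative matrices.

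As an application, fusion symmetries are absent from an open dense part of the moduli space, although points with complex multiplication are dense. Thus the categorical counterpart of a prediction of Gukov and Vafa fails for K3 surfaces.
\end{abstract}

\maketitle

By a theorem of Mukai \cite{Mu}, reproved by Kond\=o \cite{Ko} with the help of Niemeier lattices, finite groups of symplectic automorphisms of K3 surfaces embed into the Mathieu group $M_{23}$. Building on work of Gaberdiel, Hohenegger and Volpato \cite{GHV}, Huybrechts \cite{Hu} found the derived analogue: the groups of symplectic autoequivalences fixing a stability condition are the subgroups of the Conway group with invariant lattice of rank at least four. In particular, such symmetries occur in only finitely many families.

The symmetries of a two-dimensional field theory need not be invertible, and the natural replacement for a finite group is a fusion category. Angius, Giaccari and Volpato \cite{AGV} began the study of these symmetries for K3 $\sigma$-models. They argued, at the level of rigour of physics, that the models which have any form a set of measure zero. The countable union of subspaces provided by such lattice considerations is dense, however. We show that for fusion categories finitely many subspaces suffice.

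\begin{thm}\label{thm:main}
There are finitely many special subspaces $E_1,\ldots,E_n\subsetneq\Lambda_\RR$ with the following property. If a complex projective K3 surface $X$ with a stability condition $\sigma\in\Stab(X)$ has a non-trivial symplectic fusion symmetry $\kc$, then
$$\Pi_{X,\sigma}\subset W_\kc\subset E_i$$
for some $i$ and some marking $\widetilde H(X,\ZZ)\simeq\Lambda$.
\end{thm}

Here, $\Lambda$ is the even unimodular lattice of signature $(4,20)$ and $\Stab(X)$ is the component of the stability manifold described in \cite{BrK3}. The positive four space $\Pi_{X,\sigma}$ is spanned by the real and imaginary parts of the holomorphic two-form and of the central charge. It is the point defined by $(X,\sigma)$ in the moduli space $\OO(\Lambda)\backslash{\rm Gr}^+(4,\Lambda_\RR)$ of \cite{AM}. A \emph{special subspace} is an eigenspace with four positive directions of a self-adjoint semisimple endomorphism of the lattice $\Lambda$.

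A symplectic fusion symmetry is a fusion category $\kc$ of Fourier--Mukai functors $L$ which preserve semistability and phases and act on $\Pi_{X,\sigma}$ by their Frobenius--Perron dimension $d(L)$, see Definition \ref{def:sym}. The role of the invariant lattice is played by
$$W_\kc:=\{w\in\widetilde H(X,\RR)\mid Lw=d(L)\,w\text{ for all }L\in\kc\}.$$
The groups in \cite{Hu} are the case $d(L)=1$ for all simple $L$. If a finite group $G$ acts symplectically on a K3 surface, then ${\rm Rep}(G)$ acts on the derived category of the resolved quotient, cf.\ \cite{BKR,BO}. Examples with irrational dimensions, such as the Fibonacci category, appear in the physics literature \cite{AGHV}. We impose no bound on the size of $\kc$, and $W_\kc$ may be irrational.

\medskip

Theorem \ref{thm:main} rests on a version of the theorem of Mukai and Kond\=o for fusion categories. In Section \ref{sec:models} we attach to $\kc$ a non-empty collection of Niemeier lattices $N$ with an action of the fusion ring $R=K_0(\kc)$, its \emph{Niemeier models}. They satisfy $N\otimes\ZZ_\ell\simeq\widetilde H(X,\ZZ_\ell)$ as quadratic $R$-modules for all primes $\ell$.

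\begin{thm}\label{thm:main2}
Let $\kc$ be a symplectic fusion symmetry with a Niemeier model $N$ different from the Leech lattice.\\
i) There is a system of simple roots $\alpha_1,\ldots,\alpha_{24}$ of $N$ with $L\alpha_i\in\sum_j\ZZ_{\geq0}\,\alpha_j$ for all $L\in\kc$ and all $i$.\\
ii) Up to $\OO(\Lambda)$, the space $W_\kc$ itself belongs to a finite list, which is independent of $X$, $\sigma$ and $\kc$.
\end{thm}

For a group, i) is a permutation action on $24$ letters with $\dim W_\kc\geq4$ orbits, and it holds because isometries map roots to roots. A non-invertible functor is not an isometry, and i) is then a severe restriction.

Gukov and Vafa \cite{GV} proposed that rational conformal field theories are characterized by complex multiplication, which would make them dense among K3 $\sigma$-models, see also \cite{BKOZ}. The consequences of our theorems for this question are discussed in Section \ref{sec:GV}.

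\bigskip

\noindent{\bf Outline.} Suppose a spherical object has a Mukai vector whose projection to $W_\kc$ has negative square. Then, for a generic invariant stability condition, its images under $\kc$ are confined to a finite root system. Over $\CC$ this may say nothing, for $W_\kc$ can be positive definite. We therefore deform $(X,\sigma,\kc)$ to a point with complex multiplication and reduce modulo a supersingular prime. The two positive transcendental directions then turn into negative algebraic ones, as is familiar for singular K3 surfaces \cite{Sh}. Strong approximation carries the resulting root systems to all Niemeier models at once. Finally, the condition obtained in this way is closed and fails for a general subspace, so the Niemeier models cannot equidistribute. A theorem of Einsiedler, Lindenstrauss, Mohammadi and Wieser \cite{ELMW} turns this into finiteness.

Section \ref{sec:def} contains the definitions, Section \ref{sec:spec} the passage to positive characteristic, and Section \ref{sec:Nie} the proof of Theorem \ref{thm:main2}, i). The two finiteness statements are proved in Section \ref{sec:proof}.

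\section{Fusion categories preserving a stability condition}\label{sec:def}

\subsection{}\label{sec:lin}
K3 surfaces are projective and defined over an algebraically closed field. For such a surface $Y$ let $\La(Y)=\ZZ\oplus\NS(Y)\oplus\ZZ$ with the Mukai pairing $\langle~,~\rangle=-\chi$, of signature $(2,\rho(Y))$. A \emph{root} is a class of square $-2$. Stability conditions $\sigma=(\kp,Z)$ are numerical and satisfy the support property, and we view $Z$ as an element of $\La(Y)_\CC$. Stable objects have $v^2\geq-2$. In any characteristic, $\Stab(Y)$ is the component containing the standard stability conditions with $Z=\exp(\beta+i\omega)$, $\omega$ ample, $\omega^2>2$. Over $\CC$, the central charge of any $\sigma\in\Stab(X)$ spans a positive plane and no root is orthogonal to $\Pi_{X,\sigma}$, see \cite{BrK3}.

Let $\kc$ be a fusion category over $\CC$, see \cite{ENO}, with fusion ring $R$, duality $L\mapsto L^*$ and Frobenius--Perron dimension $d\colon R\to\RR$.

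\begin{definition}\label{def:sym}
A \emph{symplectic fusion symmetry} of a complex K3 surface $X$ with $\sigma=(\kp,Z)\in\Stab(X)$ is a $\CC$-linear monoidal functor from $\kc$ to $\Db(X\times X)$, with the convolution product, such that:\\
i) Simple objects are mapped to pairwise non-isomorphic kernels with only scalar endomorphisms.\\
ii) For all $L\in\kc$ and $\phi\in\RR$,
\begin{equation}\label{eqn:pres}
L(\kp(\phi))\subset\kp(\phi)\quad\text{and}\quad Z\circ L=d(L)\,Z.
\end{equation}
iii) Every $L\in\kc$ acts on $H^{2,0}(X)$ by $d(L)$.

It is \emph{trivial} if the unit is the only simple object of $\kc$.
\end{definition}

We use the same letter for an object of $\kc$, its kernel, the functor and the map on cohomology. Condition i) holds for fully faithful functors, and ii) is the notion of equivariance used in \cite{DHL}.

For specializations less structure is needed. An \emph{$R$-action} on a K3 surface $Y$ is a collection of kernels $L_Y$, $L\in\kc$, which up to isomorphism is additive, takes the unit to $\ko_\Delta$, products to convolutions, and duals to adjoints. (Left and right adjoints agree on a K3 surface.) No coherence is required. It \emph{preserves} $\sigma$ if (\ref{eqn:pres}) holds. We use the same terminology for families.

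\medskip

Fix a symplectic fusion symmetry and write $\Lambda=\widetilde H(X,\ZZ)$. The algebra $R_\QQ$ is semisimple and $*$ is a positive involution. Its simple factor $K:=d(R_\QQ)\subset\RR$ is fixed pointwise by $*$, so $K$ is totally real. As $L^*$ is adjoint to $L$ on $\Lambda$, there is an orthogonal decomposition
$$\Lambda_\QQ=V\oplus S_\QQ,\qquad S:=V^\perp\cap\Lambda,$$
where $V$ is the isotypic summand belonging to $K$. The pairing on $V$ is $\tr_{K/\QQ}\circ b$ for a unique symmetric $K$-bilinear form $b$. The central idempotent $e\in R_\RR$ belonging to $d$ acts as the orthogonal projection onto
$$W:=W_\kc=V\otimes_K\RR.$$
Put $m:=\dim_KV=\dim W$. Since $\Pi_{X,\sigma}\subset W$, we have $m\geq4$, and $b$ has signature $(4,m-4)$ at the given real place of $K$ and is negative definite at the others. Moreover, $S\subset\La(X)$ is negative definite and \emph{contains no root}.

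\subsection{}
The next lemma is a non-invertible variant of \cite[Lem.\ 6.4]{Br}, compare \cite{DHL}.

\begin{lem}\label{lem:rigid}
Consider an $R$-action on $Y$ and a stability condition $\tau=(\kp,Z)$ with $Z\in e\La(Y)_\CC$. If $\phi^+(LE)<\phi+1$ for all $L$, $\phi$ and $E\in\kp(\phi)$, then $\tau$ is preserved. In particular, this is the case if the slicing of $\tau$ has distance $<1/2$ from that of a preserved stability condition.
\end{lem}

\begin{proof}
The assumption on $Z$ says $Z\circ L=d(L)Z$. By adjunction we also have $\phi^-(LE)>\phi-1$. Fix $E\in\kp(\phi)$, choose a simple $L$ for which $\psi:=\phi^+(LE)$ is maximal, and consider the triangle $F\to LE\to F'$ with $F\in\kp(\psi)$ and $F'\in\kp(<\psi)$. Then $L^*F'[-1]\in\kp(<\psi)$, and $L^*LE\in\kp(\leq\psi)$ by maximality. Hence $L^*F\in\kp(\psi-1,\psi]$. As $Z(L^*F)=d(L)Z(F)$, this forces $L^*F\in\kp(\psi)$. Now $\Hom(L^*F,E)=\Hom(F,LE)\ne0$ gives $\psi\leq\phi$. So $ME\in\kp(\phi-1,\phi]$ for all $M\in\kc$, and $Z(ME)=d(M)Z(E)$ yields $ME\in\kp(\phi)$.
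\end{proof}

\subsection{}
Cohomology detects fusion symmetries. The corresponding claim for $\sigma$-models is made in \cite{AGV}.

\begin{prop}\label{prop:faithful}
If $m=24$, then $\kc$ is trivial.
\end{prop}

\begin{proof}
By Lemma \ref{lem:rigid} and connectedness, all of $\Stab(X)$ is preserved. Let $L$ be simple and $d=d(L)$, an integer. Use a generic stability condition at large volume, for which $\ko_X$ and all $\ko_x$ are stable. We find $L(\ko_X)\simeq\ko_X^{\oplus d}$, and each $L(\ko_x)$ is a sheaf of length $d$. So $L$ is a sheaf, finite and flat over the first factor, whose support cycle $\Gamma=\sum n_i\Gamma_i$ is homologous to $d\Delta$.

We argue as in \cite{Ve}. Fix a hyperk\"ahler metric on $X$, and let $\omega_I,\omega_J$ be the K\"ahler forms on $X\times X$ for the given complex structure $I$ and an anticommuting one $J$. Then $\int_\Gamma\omega_J^2=\int_\Gamma\omega_I^2$, since this holds for $\Delta$. By Wirtinger's inequality each $\Gamma_i$ is $J$-complex. For the holomorphic two-form $\Omega$ and $\eta=p_1^*\Omega-p_2^*\Omega$ we get in the same way $\int_\Gamma\eta\wedge\bar\eta=0$, so $\eta|_{\Gamma_i}=0$. Hence $\Gamma_i$ is generically the graph of a local isometry. As $X$ is complete, real analytic and simply connected, the isometry extends, and $\Gamma_i$ is the graph of a symplectic automorphism. The metric was arbitrary, so this automorphism fixes all K\"ahler classes and is the identity.

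Thus $L$ is set-theoretically supported on $\Delta$ and $p_{2*}L\simeq\ko_X^{\oplus d}$. Filter $L$ by the powers of the ideal of $\Delta$. The graded pieces $G_k$ are quotients of the semistable bundles $({\rm Sym}^k\Omega_X)^{\oplus d}$, so $\deg G_k\geq0$. The degrees add up to zero. Hence $G_0$ is globally generated of degree zero and positive rank, so it surjects onto $\ko_X$. This gives a surjection $L\to\ko_\Delta$, and the argument applies again to its kernel. Since $\Ext^1(\ko_\Delta,\ko_\Delta)=0$, we obtain $L\simeq\ko_\Delta^{\oplus d}$, and $L$ is the unit by Definition \ref{def:sym}, i).
\end{proof}

\section{Specializing fusion symmetries}\label{sec:spec}

We shall move a fusion symmetry to a supersingular K3 surface without changing its action on $\ell$-adic cohomology.

\subsection{}
Let $\kx\to B$ be a smooth projective family of K3 surfaces and $0\in B(\CC)$, with fibre $X$. We allow two cases. Either $B$ is a smooth complex variety, and shrinking $B$ means passing to an \'etale neighbourhood of $0$. Or $B$ is the spectrum of a regular finitely generated subring of $\CC$, the point $0$ is the inclusion, and shrinking means enlarging the ring. We assume that all line bundles on $X$ extend to $\kx$. So $\La(X)\subset\La(\kx_s)$ for all geometric points $s$.

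\begin{prop}\label{prop:open}
Suppose an $R$-action on $\kx/B$ preserves $\sigma\in\Stab(X)$. After shrinking $B$, it preserves on each geometric fibre some $\sigma_s\in\Stab(\kx_s)$ with the same central charge $Z\in\La(X)_\CC$.
\end{prop}

We use three facts on stability conditions over a base from \cite{BL}, valid also in mixed characteristic. The standard construction on surfaces gives a stability condition over $B$ \cite[Thm.\ 1.3]{BL}; note that the Bogomolov inequality holds on all K3 surfaces. A stability condition over $B$ with support form $Q$ deforms along with its central charge as long as $Q$ stays negative definite on the kernel \cite[Thm.\ 22.2]{BL}. Being semistable of a given phase is an open condition in families \cite[Sec.\ 20]{BL}.

\begin{proof}
Acting by $\widetilde{\rm GL}{}^+_2(\RR)$, we may assume that ${\rm Re}\,Z$ and ${\rm Im}\,Z$ are orthonormal. Choose a path $(\kp_t,Z_t)$, $t\in[0,1]$, in $\Stab(X)$ from the standard stability condition with $Z_0=\exp(i\omega)$, for an ample class $\omega$ with $\omega^2>2$, to $\sigma$. For $v\in\La(\kx_s)$ let $\bar v\in\La(X)^*$ be its orthogonal projection. Then $\bar v^2\geq v^2$.

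Only finitely many $w\in\La(X)^*$ satisfy $w^2\geq-2$ and $|Z_t(w)|\leq1$ for some $t$. So the roots $\delta$ on fibres with $|Z_t(\delta)|\leq1$ for some $t$ have first Chern classes of bounded degree and square. The corresponding part of ${\rm Pic}_{\kx/B}$ is finite and unramified over $B$. Its points over $0$ lie on the sections given by $\NS(X)$, which are open and closed. After removing the image of the rest, all these roots lie in $\La(X)$. Hence there is $c>0$ with $|Z_t(\delta)|\geq c$ for all $t$ and all roots on all fibres. The form
$$Q_t(w):=w^2+2c^{-2}|Z_t(w)|^2$$
is negative definite on the kernel of $Z_t$, and $Q_t(\bar v)\geq Q_t(v)\geq0$ whenever $v^2\geq-2$. It is therefore a support form for any stability condition with charge $Z_t$, both over $B$ with respect to $\La(X)^*$ and on each fibre. So the path lifts to stability conditions over $B$. Its end point defines $\sigma_s\in\Stab(\kx_s)$, with $\sigma_0=\sigma$.

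Write $w^\perp$ for the component of $w$ orthogonal to $Z$ and $\|w^\perp\|^2=-(w^\perp)^2$. By the above, there is $c'\geq1$ with $\|\bar v(F)^\perp\|\leq c'|Z(F)|$ for all $\sigma_s$-semistable $F$ and all $s$. Choose finitely many $\sigma$-semistable \emph{test objects} $E$ on $X$ with
$$\|v(E)^\perp\|<|Z(E)|/(2c'),$$
such that the phases of their shifts meet every open interval of length $1/3$. By \cite[Thm.\ 6.8]{BM} they exist and can be taken stable for stability conditions near $\sigma$. After shrinking, they extend to $\kx$. In the arithmetic case this is clear. In the complex case it is the smoothness of the relative moduli space of simple objects with algebraic Mukai vector, see \cite[Thm.\ 1.4]{Pe}. Shrinking again, the finitely many objects $LE_s$, $L$ simple, are $\sigma_s$-semistable of phase $\phi(E)$ for all $s$.

Let $E$ be a shifted test object on $\kx_s$ and $F$ semistable with $2/3<\phi(F)-\phi(E)<1$. Then
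$$\chi(E,F)=-{\rm Re}\big(Z(E)\overline{Z(F)}\big)-\langle v(E)^\perp,\bar v(F)^\perp\rangle>0.$$
By Serre duality $\Ext^i(E,F)=0$ for $i\ne0,1$, so $\Hom(E,F)\ne0$.

Now let $G$ be any $\sigma_s$-semistable object and suppose that $LG$ has a first Harder--Narasimhan factor $F$ of phase $\psi\geq\phi(G)+1$. Pick $E$ with $\psi-1<\phi(E)<\psi-2/3$. Then $0\ne\Hom(E,F)\subset\Hom(E,LG)=\Hom(L^*E,G)$. This is impossible, as $L^*E$ is semistable of phase $>\phi(G)$. So Lemma \ref{lem:rigid} applies.
\end{proof}

\subsection{}
Let $\kc$ be a symplectic fusion symmetry of $(X,\sigma)$. The transcendental space $T=T(X)_\QQ$ is a $K$-subspace of $V$, of dimension $t\geq2$ say. Let $\kd$ be the domain of periods in $eT_\CC$, a complex manifold of dimension $t-2$ containing the period of $X$.

\begin{prop}\label{prop:def}
There is a smooth projective family $\kx\to B$ over a smooth complex variety, with $\kx_0=X$, whose period map is a local isomorphism onto $\kd$ at $0$, such that all line bundles on $X$ and the $R$-action extend to $\kx$.
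\end{prop}

\begin{proof}
{\bf Step 1.} For $q\in\ZZ$ let $C^n_q$ be the space of morphisms of kernels $L_1\cdots L_n\to L_1\cdots L_n[q]$ that are natural in $L_1,\ldots,L_n\in\kc$. Thus $C^0_q=H\!H^q(X)$. With the Davydov--Yetter differential
\begin{align*}
\partial c(L_0,\ldots,L_n)={}&L_0\,c(L_1,\ldots,L_n)+\sum_{i=1}^n(-1)^ic(\ldots,L_{i-1}L_i,\ldots)\\
&+(-1)^{n+1}c(L_0,\ldots,L_{n-1})\,L_n,
\end{align*}
the complex $C^\bullet_q$ is exact in positive degrees. This is the averaging argument for Ocneanu rigidity \cite[Thm.\ 2.27, Sec.\ 7]{ENO}, which uses only naturality and duality in $\kc$. Namely, for simple $M$ choose $M\simeq M^{**}$, let $\tr_M$ be the associated partial trace, and put
$$hc(L_1,\ldots,L_{n-1})=\sum\nolimits_M\lambda_M\,\tr_M\,c(L_1,\ldots,L_{n-1},M),$$
where $\lambda_M\tr_M({\rm id})=|M|^2/\dim\kc$ in the notation of \cite{ENO}. Then $c=\pm\partial hc$ for all cocycles of positive degree.

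We claim that the space $O=\partial C^0_2\subset C^1_2$ of cocycles satisfies
\begin{equation}\label{eqn:obs}
\dim O\leq24-m.
\end{equation}
The two-form $\Omega$ identifies the Serre functor with $[2]$, and hence $H\!H^0$ with $H^{2,0}$ and $H\!H^2$ with $H\!H_0\simeq\widetilde H^{1,1}$. As $M$ has only scalar endomorphisms, we may use the isomorphism $M\simeq M^{**}$ given by Serre duality. Then $\kappa\mapsto\tr_M(M\kappa)$ is the action of $M$ on Hochschild homology \cite{CW}, which agrees with the action on cohomology \cite[Thm.\ 1.2]{MS}. In particular, $\tr_M({\rm id})=d(M)$. For $\kappa$ in the $(m-2)$-dimensional space $W_\CC\cap\widetilde H^{1,1}$ we get $\tr_M(M\kappa-\kappa M)=0$. So $h\partial\kappa=0$ and hence $\partial\kappa=0$. As $\dim H\!H^2=22$, this proves (\ref{eqn:obs}).

\smallskip

{\bf Step 2.} There is an autoequivalence $\Psi$ for which all $\Psi(\ko_x)$ are $\sigma$-semistable of one phase \cite[Sec.\ 13]{BrK3}. By (\ref{eqn:pres}) there are no negative Ext groups between $L\Psi(\ko_x)$ and $M\Psi(\ko_x)$, and hence none between the kernels $L$ and $M$.

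Let $A'\to A$ be a small extension of local Artin $\CC$-algebras with kernel $I$, let $X_{A'}$ be a deformation of $X$, and suppose the monoidal functor has been lifted to perfect complexes on $X_A\times_AX_A$. By the deformation theory of complexes \cite{Li}, a kernel has an obstruction in $\Ext^2\otimes I$ and its lifts form a torsor under $\Ext^1\otimes I$. For morphisms the same holds with $\Ext^1$ and $\Ext^0$. These classes are natural and obey the Leibniz rule for convolution. Indeed, they come from the description of $A'$ as a homotopy fibre product $A\times_{\CC\oplus I[1]}\CC$, and the resulting cartesian square of categories of kernels \cite[Thm.\ 16.2.0.2]{Lu} consists of monoidal functors.

So the obstructions for the kernels form a class in $O\otimes I$. Assume it vanishes. Lift the simple objects and extend additively. The obstructions to lifting the structure isomorphisms of the monoidal functor form a cocycle in $C^2_1\otimes I$. By Step 1 it can be removed by changing the lifts of the kernels. The failure of associativity is then a cocycle in $C^3_0\otimes I$, which is removed by changing the lifted isomorphisms. The lift of the unit is invertible and idempotent, hence the unit. Thus the monoidal functor lifts to $A'$ exactly when the class in $O\otimes I$ vanishes.

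\smallskip

{\bf Step 3.} We have $Z(0,0,1)\ne0$, since $Z^\perp\cap\La(X)$ is negative definite. The classes $\exp(\ell)$, $\ell\in\NS(X)$, and $(0,0,1)$ span $\La(X)_\QQ$. After conjugating by a line bundle, which is harmless, we may thus assume that $Z(1,0,0)$ and $Z(0,0,1)$ are linearly independent over $\RR$. Then there are $\ell_1,\ldots,\ell_r\in\NS(X)$ such that $e$ maps $(1,0,0)$, $(0,0,1)$, $\ell_1,\ldots,\ell_r$ to a basis of $e\La(X)_\RR$. In particular, $m=t+r+2$.

Let $(P,\gm)$ be the ring of power series in $20-r$ variables that parametrizes the deformations of $(X,\ell_1,\ldots,\ell_r)$. Put $J_1=\gm$. Given a lift of the monoidal functor over $P/J_n$, let $J_{n+1}/\gm J_n$ be spanned by the components of the obstruction to lifting it over $P/\gm J_n$. As usual, cf.\ \cite[Prop.\ 2.A.11]{HL}, this yields an ideal $J$ with at most $\dim O$ generators and compatible lifts over all $P/(J+\gm^n)$. By (\ref{eqn:obs}),
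$$\dim P/J\geq(20-r)-(24-m)=t-2.$$

Over an Artin quotient $A$ of $P/J$, the Gauss--Manin connection identifies de Rham cohomology with $\Lambda\otimes A$. The Mukai vectors of the lifted kernels are horizontal and lie in $\bigoplus F^pH^{2p}$, cf.\ \cite{Bl}. So $R$ preserves the period line $F^2H^2$. The idempotent $e$ acts on this line by $1$, because it does so at the closed point. The line is also orthogonal to $H^0$, $H^4$ and the $\ell_i$, hence to $e\La(X)_\RR$. It therefore lies in $eT_\CC\otimes A$. By the local Torelli theorem, ${\rm Spf}(P/J)$ is contained in the completion of $\kd$. The latter is smooth of dimension $t-2$, so they are equal.

\smallskip

{\bf Step 4.} In the moduli space of polarized K3 surfaces, the germ of $\kd$ is the locus where $\NS(X)$ and the action of $K$ on $T$ remain Hodge. It is thus a branch of an algebraic subvariety \cite{CDK}, whose normalization provides $\kx\to B$ near $0$. By Grothendieck's existence theorem for complexes \cite[Sec.\ 3.6]{Li}, the formal lifts give an $R$-action over $\widehat\ko_{B,0}$. An $R$-action consists of finitely many complexes subject to finitely many isomorphisms. So Artin approximation produces one over an \'etale neighbourhood of $0$, restricting to the given one on $X$.
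\end{proof}

\subsection{}
The two propositions combine as follows.

\begin{prop}\label{prop:ss}
For infinitely many primes $p$ there exist a K3 surface $Y$ over $\overline{\mathbb F}_p$, an $R$-action on $Y$ preserving some $\sigma_Y\in\Stab(Y)$, and an $R$-linear isometric embedding $\La(X)\subset\La(Y)$ such that:\\
i) The central charge of $\sigma_Y$ is $Z$.\\
ii) For all $\ell\ne p$ the embedding extends to an $R$-linear isometry $\Lambda\otimes\ZZ_\ell\simeq\La(Y)\otimes\ZZ_\ell$.
\end{prop}

\begin{proof}
The positive planes of the form $T'\otimes_K\RR$, for two-dimensional $K$-subspaces $T'\subset T$, are dense in $\kd$. Such a $T'$ is definite at all real places. Hence it has rank one over its even Clifford algebra, a CM field, and the corresponding K3 surface has complex multiplication. By Propositions \ref{prop:def} and \ref{prop:open}, we find such a surface $X'$ with an $R$-action preserving a stability condition in $\Stab(X')$ with charge $Z$. Parallel transport identifies $\widetilde H(X',\ZZ)$ with the $R$-module $\Lambda$.

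The surface $X'$ is defined over a number field. By \cite[Thm.\ 1.1]{It}, a good reduction is supersingular if the place below it in the maximal totally real subfield of the CM field does not split in the CM field. There are infinitely many such places, and for $p>2$ the reduction $Y$ has $\rho(Y)=22$ by the Tate conjecture \cite{MP}. Spread out the $R$-action and apply the arithmetic case of Proposition \ref{prop:open}. The base has closed points over almost all places. Finally, $\rho(Y)=22$ gives $\La(Y)\otimes\ZZ_\ell=\widetilde H(Y,\ZZ_\ell)$, so ii) follows from smooth and proper base change.
\end{proof}

\section{Fusion rings acting on Niemeier lattices}\label{sec:Nie}

\subsection{}
We need spherical objects in positive characteristic. Over $\CC$ the following is contained in \cite[Thm.\ 6.8]{BM}. The proof below is modelled on reflection functors for preprojective algebras \cite{SY}.

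\begin{lem}\label{lem:sph}
Let $Y$ be a K3 surface in characteristic $p>2$ and $\tau\in\Stab(Y)$. Every root $\delta\in\La(Y)$ of non-zero rank is the class of a $\tau$-semistable object.
\end{lem}

\begin{proof}
We may assume that the rank is positive. Let $\Sigma\subset\Stab(Y)$ be the set of stability conditions with a semistable \emph{spherical} object of class $\delta$. Pick a $\delta$-generic polarization $H$ and lift $(Y,H,c_1(\delta))$ to characteristic zero \cite[Prop.\ A.1]{LO}. The geometric generic fibre carries a semistable sheaf of class $\delta$, see \cite[Ch.\ 10]{HK3}. By properness of the relative moduli space \cite{La}, so does $Y$. This sheaf is stable, hence spherical, and it is semistable at large volume \cite[Prop.\ 14.2]{BrK3}. So $\Sigma\ne\emptyset$.

Fix $\tau_0=(\kp,Z_0)$ and let $\tau$ be close to it, with charge $Z_\tau$. By the support property, the $\tau$-semistable objects of class $\delta$ are those which lie in some $\kb=\kp(\phi)$ and are $\theta$-semistable there for $\theta={\rm Im}(Z_\tau/Z_\tau(\delta))$, i.e.\ have $\theta\leq0$ on all subobjects. So $\Sigma$ is closed, and it is open by the following.

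\smallskip

{\bf Claim:} If $E\in\kb$ is spherical and $\theta\colon K(\kb)\to\RR$ is linear with $\theta(E)=0$, then $[E]\in K(\kb)$ is the class of a $\theta$-semistable spherical object.

\smallskip

We use induction on the length of $E$, the case of length one being clear. As $\chi(E,E)>0$, some Jordan--H\"older factor $D$ has $\chi(D,E)>0$. Since $\chi\leq0$ on pairs of distinct stable objects of $\kb$, we get $\chi(D,D)>0$, so $D$ is spherical. For $G\in\kb$ the spherical twist $T_DG$ has cohomology objects in $\kb$ in degrees $0$ and $1$ only, the second being $\Hom(G,D)^*\otimes D$. So $T_DG\in\kb$ if $\Hom(G,D)=0$. Dually, $T_D^{-1}G\in\kb$ if $\Hom(D,G)=0$. Both functors induce the reflection $s[G]=[G]-\chi(D,G)[D]$.

As $E$ has only scalar endomorphisms, $\Hom(E,D)$ or $\Hom(D,E)$ vanishes. So $s[E]$ is the class of a spherical object of $\kb$ of smaller length. Objects of class $[E]$ have subobjects in only finitely many classes, so we may perturb $\theta$ and assume $\theta(D)\ne0$. Say $\theta(D)<0$, the other case being dual. By induction there is a $(\theta\circ s)$-semistable spherical $F$ of class $s[E]$. Then $\Hom(D,F)=0$, so $E':=T_D^{-1}F\in\kb$. Let $G\subset E'$ maximize $\theta$. Then $\Hom(G,D)=0$, for otherwise a kernel would have larger $\theta$. Thus $T_DG\in\kb$, and it is a subobject of $F$ because $T_D(E'/G)$ has no cohomology in degree $-1$. Hence $\theta(G)=\theta(s[T_DG])\leq0$, and $E'$ is $\theta$-semistable.
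\end{proof}

\subsection{}\label{sec:models}
We return to the notation of Section \ref{sec:lin}. Real quadratic spaces of signature $(4,m-4)$ and $(0,m)$ have the same determinant and Hasse invariant. By \cite[72:1]{OM} there is a totally negative definite quadratic space $V^-$ over $K$ which is isometric to $(V,b)$ at all finite places. Let $\Ad_f$ be the finite adeles of $\QQ$ and choose a $K$-linear isometry $\psi\colon V\otimes\Ad_f\simeq V^-\otimes\Ad_f$. Then
$$N:=(V^-\oplus S_\QQ)\cap(\psi\oplus{\rm id})(\Lambda\otimes\widehat\ZZ)$$
is an even, unimodular, negative definite lattice of rank $24$, i.e.\ a Niemeier lattice. It is stable under $R$, which acts on $V^-$ through $K$. The lattices obtained from all choices of $\psi$ are the \emph{Niemeier models} of $\kc$. Note that $N\cap S_\QQ=S$ and that $e$ acts on $N_\RR$ as the orthogonal projection onto the $m$-dimensional space $V^-\otimes_K\RR$.

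The following is the central point of the paper.

\begin{prop}\label{prop:key}
Let $\delta$ be a root in a Niemeier model $N$. Then $e\delta\ne0$, and for each $L\in\kc$ the class $L\delta$ is a sum of roots $\alpha\in N$ with $e\alpha\in\RR_{>0}\cdot e\delta$.
\end{prop}

\begin{proof}
Write $\delta=x+y$ with $x\in V^-$ and $y\in S^*$. As $S$ has no roots, $x\ne0$. So $e\delta\ne0$, and $a:=b(x,x)\in K$ is totally negative.

The $K$-space $\La(X)_\QQ\cap V$ is non-degenerate of dimension at least two, since $Z\in e\La(X)_\CC$. A unimodular local lattice of rank at least two and odd residue characteristic represents all units. So the following hold for almost all odd primes $p$:
\begin{itemize}
\item[a)] $(\ko_Kx\oplus S)\otimes\ZZ_p$ is a unimodular sublattice of $N\otimes\ZZ_p$.
\item[b)] There is $x_p$ with $b(x_p,x_p)=a$ and $\ko_Kx_p\subset(\La(X)\cap V)\otimes\ZZ_p$.
\end{itemize}
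Choose such a $p$ for which Proposition \ref{prop:ss} provides a surface $Y$. Then $\La(Y)_\QQ=V'\oplus S_\QQ$, where $V'$ is a quadratic space of dimension $m$ over $K$. The lattice $\La(Y)$ has signature $(2,22)$ and $V'\otimes_K\RR$ contains the positive plane of $Z$. So $V'$ has signature $(2,m-2)$ at the given real place and is negative definite at the others. For $\ell\ne p$ we identify
$$N\otimes\ZZ_\ell\simeq\Lambda\otimes\ZZ_\ell\simeq\La(Y)\otimes\ZZ_\ell.$$

The affine quadric $\{x'\in V'\mid b(x',x')=a\}$ has points at all places: $x$ away from $p$, the vector $x_p$ over $p$, and real points because $m-2>0$. It has a $K$-point by Hasse--Minkowski. As $m\geq4$ and $V'$ is indefinite at one real place, it satisfies strong approximation \cite[104:3]{OM}: its $K$-points are dense in its points over the finite adeles. So we can choose a $K$-point $x'$ subject to the following open conditions:
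\begin{itemize}
\item[c)] For each $\ell\ne p$, $x'=h_\ell x$ for a $K$-linear isometry $h_\ell$ of $V'\otimes\QQ_\ell$ such that $h_\ell\oplus{\rm id}$ preserves $\La(Y)\otimes\ZZ_\ell$.
\item[d)] $\ko_Kx'\subset\La(Y)\otimes\ZZ_p$.
\item[e)] $\delta':=x'+y$ has non-zero rank.
\end{itemize}
For e), note that the rank is a non-zero linear form on $V'$, as $Z(0,0,1)\ne0$. So e) holds on a dense open subset of the $\ell$-adic quadric for any one $\ell$.

By a), c) and d), $\delta'$ is a root of $\La(Y)$. Consider the $R$-linear isometry
$$j\colon Kx'\oplus S_\QQ\to Kx\oplus S_\QQ,\qquad x'\mapsto x,\quad j|_S={\rm id}.$$
It maps vectors of $\La(Y)$ into $N$. Away from $p$ this follows from c). At $p$ the integral vectors in the source contain the unimodular lattice $(\ko_Kx'\oplus S)\otimes\ZZ_p$, hence are equal to it, and we conclude by a).

Now deform $\sigma_Y$ slightly to a stability condition $\tau$ with very general central charge $Z'\in e\La(Y)_\CC$. By Lemma \ref{lem:rigid} it is preserved. For $u,u'\in\La(Y)$, the numbers $Z'(u),Z'(u')$ are linearly dependent over $\RR$ only if $eu,eu'$ are. By Lemma \ref{lem:sph} there is a $\tau$-semistable $F$ of class $\delta'$. Then $LF$ is semistable of the same phase. So the classes $\alpha'$ of its Jordan--H\"older factors add up to $L\delta'$ and satisfy $e\alpha'\in\RR_{>0}\cdot e\delta'$. As $e\La(Y)_\RR=V'\otimes_K\RR$, they lie in $Kx'\oplus S_\QQ$. This space is negative definite and $\alpha'^2\geq-2$, so the $\alpha'$ are roots. Apply $j$.
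\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}, i)]
The roots of a Niemeier lattice other than the Leech lattice span a sublattice of rank $24$. By Proposition \ref{prop:key}, a general $u\in eN_\RR$ is orthogonal to no root. Call a root $\alpha$ positive if $\langle u,\alpha\rangle=\langle u,e\alpha\rangle>0$. By the proposition again, $L$ maps each positive root to a sum of positive roots.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{}
Let $N$ be a Niemeier lattice and $U\subset N_\RR$ a subspace with orthogonal projection $\pi_U$. We call $(N,U)$ \emph{admissible} if for every root $\delta$ the vector $\pi_U\delta$ lies in the real span of the roots $\alpha$ with $\pi_U\alpha\in\RR\cdot\pi_U\delta$. Since $e$ is a linear combination of objects of $\kc$, Proposition \ref{prop:key} shows that $(N,eN_\RR)$ is admissible for every Niemeier model.

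\begin{lem}\label{lem:adm}
Fix $N$ and $m\geq2$.\\
i) The admissible subspaces form a closed subset of ${\rm Gr}(m,N_\RR)$.\\
ii) If $\dim U'>m$ and all $m$-dimensional subspaces of $U'\subset N_\RR$ are admissible, then $N$ is the Leech lattice.
\end{lem}

\begin{proof}
i) Let $U_j\to U$ with $U_j$ admissible, and let $\pi_U\delta\ne0$. Along a subsequence, the set of roots $\alpha$ with $\pi_{U_j}\alpha\in\RR\cdot\pi_{U_j}\delta$ is constant. Its elements satisfy $\pi_U\alpha\in\RR\cdot\pi_U\delta$ and its span contains $\pi_U\delta$.

ii) Otherwise the roots span $N_\RR$, and some root has $\pi_{U'}\delta\ne0$. For general $U\subset U'$ we have $\pi_U\delta\notin\RR\cdot\pi_{U'}\delta$, and a root with $\pi_U\alpha\in\RR\cdot\pi_U\delta$ satisfies $\pi_{U'}\alpha\in\RR\cdot\pi_{U'}\delta$. Admissibility then gives $\pi_U\delta=\pi_{U'}\pi_U\delta\in\RR\cdot\pi_{U'}\delta$, a contradiction.
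\end{proof}

\begin{lem}\label{lem:Lie}
Let $\mathfrak g\subset\so(N_\RR)$ be a Lie subalgebra containing $\so(U)$, with $\dim U\geq4$. Then there is a $\mathfrak g$-invariant subspace $U'\supset U$ with $\so(U')\subset\mathfrak g$.
\end{lem}

\begin{proof}
Take $U'\supset U$ maximal with $\so(U')\subset\mathfrak g$. The three summands of the $\so(U')$-module
$$\so(N_\RR)=\so(U')\oplus(U'\otimes U'^\perp)\oplus\so(U'^\perp)$$
have no common constituents, so $\mathfrak g$ splits accordingly. If it met the middle one, it would contain $U'\otimes w$ for some $w\ne0$ and hence $\so(U'\oplus\RR w)$.
\end{proof}

For a connected semisimple $\QQ$-group $\bM$, let $\bM(\Ad)^+$ be the image in $\bM(\Ad)$ of the adelic points of its simply connected cover.

\begin{thm}\label{thm:ELMW}{\bf (Einsiedler, Lindenstrauss, Mohammadi, Wieser)}
Let $\bM\subset{\rm SL}_n$ be a connected, semisimple, anisotropic $\QQ$-group and $\bH_j\subset\bM$ a sequence of connected semisimple $\QQ$-subgroups. Assume that no proper connected semisimple $\QQ$-subgroup of $\bM$ contains $\bH_j$ for infinitely many $j$. Then every element of $\bM(\Ad)^+$ is the limit of a sequence $\gamma_jh_j$ with $\gamma_j\in\bM(\QQ)$ and $h_j\in\bH_j(\Ad)^+$.
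\end{thm}

This is a qualitative form of \cite[Thm.\ 1.1]{ELMW}. That theorem bounds the error in the equidistribution of the orbit of $\bH_j(\Ad)^+$ by a negative power of the least height of a proper semisimple subgroup containing $\bH_j$. This height tends to infinity, because only finitely many Lie subalgebras have bounded height. It matters for us that no splitting condition is imposed on the $\bH_j$.

\subsection{}
There are only countably many special subspaces. Hence Theorem \ref{thm:main} and Theorem \ref{thm:main2}, ii) both follow from the next proposition.

\begin{prop}\label{prop:seq}
Let $\kc_j$ be a sequence of non-trivial symplectic fusion symmetries of pairs $(X_j,\sigma_j)$, with Niemeier models $N_j$. After passing to a subsequence and choosing markings, all $W_{\kc_j}$ lie in one special subspace $E\ne\Lambda_\RR$. If no $N_j$ is the Leech lattice, one can achieve $W_{\kc_j}=E$.
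\end{prop}

\begin{proof}
We pass to subsequences freely. So we may assume that $m$ is constant, that $N_j=N$ as a lattice, and that the subspaces $U_j=V_j^-\otimes_{K_j}\RR\subset N_\RR$ converge to some $U$. By Proposition \ref{prop:faithful}, $4\leq m<24$. Let
$$\bH_j:={\rm Res}_{K_j/\QQ}\,{\rm SO}(V_j^-)\subset{\rm SO}(N_\QQ),$$
acting trivially on $S_j$. For $h=(h_\infty,h_f)\in\bH_j(\Ad)$ the lattice $h_fN$ is again a Niemeier model of $\kc_j$, and $h_\infty U_j=U_j$. So $(h_fN,h_\infty U_j)$ is admissible.

Let $\bM\subset{\rm SO}(N_\QQ)$ be a connected semisimple $\QQ$-subgroup of minimal dimension containing $\bH_j$ for infinitely many $j$, and discard the other indices. It is anisotropic, as $N$ is definite. By Theorem \ref{thm:ELMW}, any $g\in\bM(\Ad)^+$ is a limit of elements $\gamma_jh_j$. For large $j$ we have $\gamma_jh_{j,f}N=g_fN$, and the subspaces $\gamma_jh_{j,\infty}U_j$ are admissible for this lattice and converge to $g_\infty U$. Lemma \ref{lem:adm}, i) shows:
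\begin{equation}\label{eqn:all}
(g_fN,g_\infty U)\text{ is admissible for all }g\in\bM(\Ad)^+.
\end{equation}

The Lie algebra $\mathfrak g$ of $\bM(\RR)$ contains $\so(U_j)$. By Lemma \ref{lem:Lie} there is an invariant $U_j'\supset U_j$ for which $\so(U'_j)$ is an ideal of $\mathfrak g$. There are finitely many ideals, so we may assume that $U'_j=U'$ is constant. Then $U\subset U'$. By (\ref{eqn:all}), all $m$-dimensional subspaces of $U'$ are admissible for all the lattices $g_fN$. Thus, by Lemma \ref{lem:adm}, ii), either $\dim U'=m$ or every $g_fN$ is the Leech lattice.

If $U'=N_\RR$, then $\bM={\rm SO}(N_\QQ)$. The Niemeier lattices form a single spinor genus, so all of them occur among the $g_fN$, which contradicts $m<24$. We conclude that $\dim U'<24$, and that $\dim U'=m$ if $N$ is not the Leech lattice.

\smallskip

It remains to return to $\Lambda$. The self-adjoint endomorphisms of $N_\RR$ commuting with $\bM$ form a vector space defined over $\QQ$. It contains $\pi_{U'}$, and its elements act on $U'$ by scalars because they commute with $\so(U')$. A rational element close to $\pi_{U'}$ therefore has $U'$ as an eigenspace. Let $f\in\End(N)$ be a non-zero multiple of it and $\lambda$ its eigenvalue on $U'$.

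Since $f$ commutes with $\bH_j$, it has the form $k_j\oplus s_j$ on $V_j^-\oplus S_{j,\QQ}$, with $k_j\in K_j$ and $s_j\in\End(S_{j,\QQ})$. Define $f_j:=k_j\oplus s_j$ on $\Lambda_\QQ=V_j\oplus S_{j,\QQ}$. The adelic isometry defining $N_j$ intertwines $f_j$ and $f$. So $f_j$ preserves $\Lambda$, is self-adjoint and semisimple, and has the characteristic polynomial of $f$. It acts on $W_{\kc_j}$ by $k_j=\lambda$.

The self-adjoint semisimple endomorphisms of $\Lambda_\CC$ with a given characteristic polynomial form one closed orbit of $\OO(\Lambda_\CC)$. By \cite[Thm.\ 6.9]{BH}, its integral points form finitely many $\OO(\Lambda)$-orbits. So, for suitable markings, we may assume that $f_j$ is independent of $j$. Its $\lambda$-eigenspace $E$ is special, contains all $W_{\kc_j}$, and has the dimension of $U'$.
\end{proof}

\section{Fusion symmetries and complex multiplication}\label{sec:GV}

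Call a positive four space $\Pi\subset\Lambda_\RR$ \emph{attractive} if it is defined over $\QQ$ and orthogonal to no root. Attractive spaces are dense in ${\rm Gr}^+(4,\Lambda_\RR)$. As in \cite[Sec.\ 3.2]{Hu}, each is of the form $\Pi_{X,\sigma}$ with $\rho(X)=20$ and a rational plane of central charges. So the complex structure and the central charge both have complex multiplication.

\begin{cor}\label{cor:dense}
i) There is an open dense $\OO(\Lambda)$-invariant subset of ${\rm Gr}^+(4,\Lambda_\RR)$ over which all symplectic fusion symmetries are trivial. In particular, the attractive points without such symmetries are dense.\\
ii) For every complex projective K3 surface $X$, the stability conditions with a non-trivial symplectic fusion symmetry are contained in a proper closed analytic subset of $\Stab(X)$.
\end{cor}

\begin{proof}
Let $E$ be a special subspace, defined by $f$. If $\Pi\subset\varphi(E)$ with $\varphi\in\OO(\Lambda)$, then $\varphi f\varphi^{-1}$ preserves $\Pi$ and $\Pi^\perp$. So it is self-adjoint for the Euclidean metric obtained by reversing the sign on $\Pi^\perp$, and its norm is the spectral radius of $f$. For $\Pi$ in a compact set this leaves finitely many integral endomorphisms. Hence the proper closed submanifolds ${\rm Gr}^+(4,\varphi(E_i))$ form a locally finite family, and i) follows from Theorem \ref{thm:main}.

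For fixed $X$, the condition $\Pi_{X,\sigma}\subset\varphi(E_i)$ is either never satisfied or a complex linear condition on $Z$. Suppose it held for all $Z$. Then $\varphi(E_i)$ would contain $\La(X)$, so it would belong to a rational eigenvalue and be defined over $\QQ$. Containing the period, it would also contain $T(X)$, contrary to $E_i\ne\Lambda_\RR$.
\end{proof}

Call $\kc$ \emph{rigid} if $W_\kc=\Pi_{X,\sigma}$.

\begin{cor}
Up to $\OO(\Lambda)$, only finitely many attractive $\Pi$ for which the discriminant group of $\Pi\cap\Lambda$ is generated by two elements carry a rigid symplectic fusion symmetry.
\end{cor}

\begin{proof}
Here $K=\QQ$. For each $\ell$ the lattice $(\Pi\cap\Lambda)\otimes\ZZ_\ell$ has an even unimodular summand of rank at least two, so it represents $-2$. By Hasse--Minkowski, $V^-$ contains a vector of square $-2$. By Witt's theorem we can change $\psi$ at finitely many primes so that this vector lies in $N$. Now apply Theorem \ref{thm:main2}, ii).
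\end{proof}

\begin{remark}
A rational conformal field theory has Verlinde lines. For a K3 $\sigma$-model, those commuting with spectral flow are expected to act on the category of branes as a non-trivial symplectic fusion symmetry, cf.\ \cite{AGV}. This passage is not a mathematical theorem, and none of our proofs uses it. If it is granted, Corollary \ref{cor:dense} says that complex multiplication does not imply rationality, contrary to the prediction of \cite{GV}.
\end{remark}

\begin{remark}
Unlike the theorems of Mukai and Huybrechts, our results give no explicit list. We do not determine the spaces $E_i$ or bound the size of $\kc$, and we do not treat tensor categories with infinitely many simple objects. For groups, the Leech lattice is always among the Niemeier models by \cite{GHV}. We do not know whether this holds for all $\kc$, as the conjectural link with the Conway module in \cite{AGHV} would suggest.
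\end{remark}

\end{document}
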